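\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\p{\partial}
\def\cR{{\mathcal R}}
\def\cL{{\mathcal L}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cW{{\mathcal W}}
\def\cX{{\mathcal X}}
\def\cB{{\mathcal B}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{crllr}[thrm]{Corollary}
\newtheorem{prpstn}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmrk}[thrm]{Remark}
\title[Large deviations for the cubic NLS equation with white noise]{Large deviations for the cubic nonlinear Schr\"odinger equation with localized space-time white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sample path large deviations are proved for the focusing cubic Schr\"odinger equation on the line with an additive noise that is white in time and in space. The noise has intensity $\epsilon$, is multiplied by a bounded square integrable profile, and is mollified at a scale $1/N$ which tends to zero arbitrarily fast. The Wick ordered solutions, and all their white noise limits, satisfy a large deviation principle in $C([0,T];H^s(\R))$ for every $s<-1/2$. This is the whole range allowed by the noise. Without Wick ordering, and for a nonzero initial datum, the same principle holds if and only if $\epsilon\log N\to0$. In a local topology, general noises are allowed provided the ${\rm L}^1$ norm of their correlation function is $o(1/\epsilon)$. A counterexample shows that this order cannot be improved.
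\end{abstract}

\maketitle

\section{Introduction}\label{s1}
This article deals with the small noise asymptotics of the focusing cubic nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{nls}
i\p_tu-(\p_x^2u+|u|^2u)=\sqrt\epsilon\,\Xi,\qquad x\in\R,\quad 0\le t\le T,
\end{equation}
which models the transmission of solitons in an optical fiber with amplifiers. In physics, see \cite{FKLT}, $\Xi$ is a complex space-time white noise and the probabilities of rare events are computed from the action
\begin{equation}\label{action}
\frac12\int_0^T\big\|i\p_tu-\p_x^2u-|u|^2u\big\|_{L^2}^2\,dt .
\end{equation}

The rigorous results concern colored noises $\Xi=\Phi\,\p_tW_c$, where $W_c$ is a cylindrical Wiener process. Gautier \cite{G1} proved a sample path large deviation principle (LDP) for energy subcritical power nonlinearities in any dimension, when $\Phi$ is a fixed Hilbert--Schmidt operator from $L^2$ into $H^1$. He applied it to \eqref{nls} and pointed out that his method does not reach white noise. The result was extended to weighted spaces \cite{DG}, to the $L^2$ setting with damping \cite{G3}, and to multiplicative and L\'evy noises \cite{G2,RMM,ZLZ}. In all these works the noise takes its values in a space of functions. In \cite{DG} it approaches white noise, but only after the limit $\epsilon\to0$ has been taken.

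For parabolic equations, Hairer and Weber \cite{HW} and Cerrai and Debussche \cite{CD} let the intensity and the correlation length vanish together. They rely on the smoothing effect of the heat semigroup. For \eqref{nls}, white noise belongs to $H^s$ only when $s<-1/2$, whereas the deterministic equation is well posed in $H^s(\R)$ exactly when $s>-1/2$, see \cite{HKV}. On the circle, Forlano, Oh and Wang \cite{FOW} obtained local well-posedness for noises slightly smoother than white noise, and the preprint \cite{Deya} concerns the unforced defocusing equation with white noise initial data. We know of no LDP for \eqref{nls} with a noise that is white in space.

Such an LDP is proved here. The operator $\Phi=\Phi_\epsilon$ may depend on $\epsilon$, and the main example is
\begin{equation}\label{white}
\Phi_{\chi,N}\,h=\chi\cdot(\rho_{1/N}*h),
\end{equation}
where $\chi\in L^2\cap L^\infty$ is real and $\rho_{1/N}$ is a mollifier at scale $1/N$. The nonlinearity is Wick ordered, which in law amounts to multiplying the solution by an explicit deterministic phase. Theorem \ref{main} gives an LDP in $C([0,T];H^s)$, $s<-1/2$, with \emph{no relation between $\epsilon\to0$ and $N\to\infty$}. The mean square of the $L^2$ norm of the solution is of order $1+\epsilon N$, so the $L^2$ theory gives no uniform bound in this regime.

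In the topology of $C([0,T];H^{-1/2}_{loc})$ the theorem covers general convergent families $\Phi_\epsilon$, under the condition
\begin{equation}\label{cond}
\epsilon\iint|\cC_{\Phi_\epsilon}(x,y)|\,dx\,dy\longrightarrow0,
\end{equation}
where $\cC_\Phi$ is the kernel of $\Phi\Phi^*$. This includes white noise on a growing window of length $o(1/\epsilon)$, and the rate function is then \eqref{action}. One might expect the same LDP for every family $\Phi_\epsilon$ that converges to the identity. We show that this is false, even when the left side of \eqref{cond} stays below an arbitrarily small constant.

Three limitations should be stated. The proof uses complete integrability and the focusing sign, so that among the equations of \cite{G1} only \eqref{nls} is treated. The translation invariant white noise on the whole line is not covered. Finally, for fixed small $\epsilon$ we prove that the laws have limit points as $N\to\infty$ and that any choice of them satisfies the LDP, but not that the limit point is unique.

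The proof follows the weak convergence method of Budhiraja and Dupuis \cite{BD}. Compactness is obtained from the Jost solution of the Zakharov--Shabat system \cite{ZS}. The use of the associated conservation laws at low regularity comes from \cite{KVZ,KT}, and that of their local form from \cite{HKV,KMV}. At the regularity of white noise the fluxes diverge logarithmically. We cancel the divergence by testing one conservation law against a function of the primitive of another. This device is suggested by the weak formulation of the binormal flow of Jerrard and Smets \cite{JS}. It shows that the mass created at frequency $\xi$ is carried away at speed $2\xi$. A maximum principle in the spectral parameter then yields both a local gain of regularity and the divergent phase.

Section \ref{s2} contains the notations and the properties of the Jost solution and of the stochastic convolution. The a priori estimates are proved in section \ref{s3} and the convergence of the controlled solutions in section \ref{s4}. The LDP is stated and proved in section \ref{s5}. Section \ref{s6} gives the counterexample and section \ref{s7} the applications to white noise.

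\section{Notations and preliminary results}\label{s2}
The time $T>0$ is fixed. The space $L^2=L^2(\R;\mathbb C)$ is regarded as a real Hilbert space. Its norm and the operator norm are both written $\|\cdot\|$. We fix an even, smooth, nonnegative function $\rho$ of integral one supported in $[-1,1]$, and set $\rho_L=L^{-1}\rho(\cdot/L)$. For $\re\zeta>0$,
$$\cR_\zeta k(x)=\int_{-\infty}^xe^{-\zeta(x-y)}k(y)\,dy .$$
We set $\alpha=9/16$. The norm of $H^\beta_{ul}$ is the supremum of the $H^\beta(J)$ norms over the unit intervals $J$. Recall that for $\beta>1/2$ and $|s|\le\beta$ the product is continuous from $H^\beta_{ul}\times H^s$ into $H^s$, and likewise on a bounded interval. The trajectory spaces are the Polish spaces
$$\cX_{loc}=C([0,T];H^{-1/2}_{loc}(\R)),\qquad \cX^s=C([0,T];H^s(\R)).$$
The closed ball of radius $R$ of $L^2(0,T;L^2)$, with its weak topology, is denoted by $\cB_R$.

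\subsection{The noise and the equations}\label{s21}
A \emph{noise operator} is a complex linear Hilbert--Schmidt operator $\Phi$ on $L^2$. We set $[\Phi]=\iint|\cC_\Phi|$. If $(e_j)$ is an orthonormal basis of $L^2$ and $\phi_j=\Phi e_j$, then
\begin{equation}\label{cov}
\sum_j\phi_j(x)\overline{\phi_j(y)}=2\,\cC_\Phi(x,y),\qquad\sum_j\phi_j(x)\phi_j(y)=0 .
\end{equation}
Multiplying $\Phi\,dW_c$ by a deterministic function of $t$ of modulus one does not change its law.

Given $u_0\in L^2$ and noise operators $\Phi_\epsilon$, let $u_\epsilon$ and $v_\epsilon$ be the solutions starting from $u_0$ of
\begin{align}
i\,du_\epsilon-(\p_x^2u_\epsilon+|u_\epsilon|^2u_\epsilon)\,dt&=\sqrt\epsilon\,\Phi_\epsilon dW_c,\label{equ}\\
i\,dv_\epsilon-\big(\p_x^2v_\epsilon+(|v_\epsilon|^2-2\sigma_\epsilon)v_\epsilon\big)\,dt&=\sqrt\epsilon\,\Phi_\epsilon dW_c,\label{eqv}
\end{align}
where the Wick constant is
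$$\sigma_\epsilon(t)=\epsilon\int_\R\rho\;\E\Big|\int_0^te^{-i(t-s)\p_x^2}\Phi_\epsilon dW_c(s)\Big|^2dx .$$
Thus $u_\epsilon$ has the law of $\exp(-2i\int_0^t\sigma_\epsilon)\,v_\epsilon$.

Another normalization is more convenient for the proofs. A \emph{datum} $(q_0,k,\Psi)$ consists of $q_0\in L^2$, a predictable control $k$ with values in some $\cB_R$, and a noise operator $\Psi$. We write
$$\phi_j=\Psi e_j,\qquad m(x)=\int|\cC_\Psi(x,y)|\,dy,\qquad\eta=[\Psi]=\int m,$$
$$Z(t)=\int_0^te^{i(t-s)\p_x^2}\Psi\,dW_c(s),\qquad\Sigma(t)=\int_0^t\!\!\int\rho\,\E|Z|^2\,dx\,ds,$$
and consider
\begin{equation}\label{eqq}
dq=i(q_{xx}+2|q|^2q)\,dt+e^{4i\Sigma}(k\,dt+\Psi\,dW_c),\quad q(0)=q_0,\qquad\tilde q=e^{-4i\Sigma}q .
\end{equation}
If $v$ solves \eqref{eqv} with the additional term $\Phi_\epsilon h\,dt$ on the right, then $\bar v/\sqrt2$ is the process $\tilde q$ driven by $\overline{W_c}$ with datum
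\begin{equation}\label{dict}
q_0=\bar u_0/\sqrt2,\qquad k=i\,\overline{\Phi_\epsilon h}/\sqrt2,\qquad\Psi e=i\sqrt{\epsilon/2}\;\overline{\Phi_\epsilon\bar e}.
\end{equation}
In that case $\eta=\epsilon[\Phi_\epsilon]/2$.

These equations have unique mild solutions in $C([0,T];L^2)\cap L^8(0,T;L^4)$, which depend continuously on the initial datum, the control and the stochastic convolution. This is the standard consequence of the Strichartz estimates and of It\^o's formula for the mass, see \cite{CAZ,dBD,OPW}. A datum is \emph{smooth} if $q_0\in H^2$, $k\in L^2(0,T;H^2)$ and $\Psi$ is Hilbert--Schmidt into $H^2$. Then $q\in C([0,T];H^2)$ and $q$ is an It\^o process in $L^2$. Convolution with $\rho_{1/n}$ turns any datum into a smooth one without increasing $\|q_0\|$, $\|k(t)\|$, $\|\Psi\|$ or $\eta$. The corresponding processes $\tilde q$ converge in probability in $C([0,T];L^2)$ as $n\to\infty$.

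For a smooth function $F$ of $q\in L^2$, we denote by $DF[k]$ its derivative in the direction $k$, and set
$$\dot F=DF[i(q_{xx}+2|q|^2q)],\qquad\cL F=\frac12\sum_jD^2F[\phi_j,\phi_j].$$
For a smooth datum, It\^o's formula and \eqref{cov} give
\begin{equation}\label{ito}
dF=\big(\dot F+DF[e^{4i\Sigma}k]+\cL F\big)\,dt+DF[e^{4i\Sigma}\Psi\,dW_c].
\end{equation}

\subsection{Properties of the Jost solution}\label{s22}
The spectral parameter is written $\zeta=K-i\xi$ with $K>0$. For $q\in L^2$, the Jost solution $\psi=\psi_\zeta=(f,g)$ is defined by
\begin{equation}\label{jost}
f_x=-\zeta f+qg,\qquad g_x=-\bar qf,\qquad\psi(-\infty)=(0,1).
\end{equation}
In matrix form, $\psi_x=(Q-\zeta P)\psi$ with $P=\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$ and $Q=\left(\begin{smallmatrix}0&q\\-\bar q&0\end{smallmatrix}\right)$. Equivalently,
$$f=\cR_\zeta(qg),\qquad g=1-\int_{-\infty}^x\bar q\,\cR_\zeta(qg).$$
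The kernel of this Volterra equation is dominated by a function of integral at most $\|q\|^2/K$. Its Neumann series shows that $q\mapsto(f,g)\in H^1\times L^\infty$ is smooth, with derivatives bounded on bounded sets. It also shows that $\psi$ is holomorphic in $\zeta$ and that $g\to1$ uniformly as $K\to\infty$. Replacing $(q,\zeta)$ by $(e^{-i\xi x}q,K)$ replaces $(f,g)$ by $(e^{-i\xi x}f,g)$; we call this the Galilean reduction.

Set
$$V=|f|^2+|g|^2,\qquad\Lambda=-\log V,\qquad c=(|g|^2-|f|^2)/V .$$
Since $V_x=-2K|f|^2$, we have $0<V\le1$ and
\begin{equation}\label{basic}
\Lambda_x=\frac{2K|f|^2}{V}=K(1-c),\qquad2K\|f\|^2=1-V(+\infty),\qquad K\|f\|\le\|q\| .
\end{equation}
In particular $\|f\|\le K^{-1/2}$, and Cauchy's estimate gives $|\p_\zeta g|\le1/K$. The function $\cW=g\,\p_\zeta f-f\,\p_\zeta g$ is holomorphic in $\zeta$ and solves $\cW_x=-\zeta\cW-fg$. Hence, by direct computation,
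\begin{equation}\label{wr}
\|\cW\|\le K^{-3/2},\qquad\Delta_\zeta\Lambda=-\frac{4|\cW|^2}{V^2},\qquad\p_\zeta g=-g\,\p_\zeta\Lambda-\frac{\bar f\,\cW}{V}.
\end{equation}
For $q\in H^2$, the time part of the Lax pair takes the classical form
\begin{equation}\label{lax}
\dot f=i(f_{xx}+2|q|^2f),\qquad\dot g=i(\bar q_xf-\bar qf_x)=-i(g_{xx}+2\zeta g_x+2|q|^2g).
\end{equation}
Indeed, the right sides solve the linearization of \eqref{jost} and vanish at $-\infty$. The first identity and $V_x=-2K|f|^2$ give
\begin{equation}\label{flux}
\dot\Lambda=-4K\im(\bar ff_x)/V .
\end{equation}
Thus $\Lambda(+\infty)$ is conserved by the deterministic flow.

The next lemma bounds the other terms of \eqref{ito}. The Hilbert--Schmidt norm of $\Psi$ does not appear in it. We set
$$b_\zeta(x)=2K\int_{-\infty}^x\sum_j|\cR_\zeta\phi_j|^2,\qquad\nu_\zeta=\|f\|_{L^\infty}+\sup_{|x-y|\le1/K}|g(x)-g(y)| .$$

\begin{lmm}\label{var}
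If $K\ge1$ and $V(+\infty)\ge1/2$, then pointwise, with an absolute constant $C$,
\begin{gather}
|D\psi[k]|\le CK^{-1/2}\|k\|,\quad|D\Lambda_x[k]|\le CK|f|\,\cR_K|k|,\quad|D\Lambda[k]|\le C\|f\|\|k\|,\label{v1}\\
|\cL\psi|\le C(\eta+\|\Psi\|^2),\qquad|\cL\Lambda_x|\le CK\,\cR_{K/2}m,\qquad|\cL\Lambda|\le C\eta,\label{v2}\\
|\cL\Lambda-b_\zeta|\le C\eta\,\nu_\zeta .\label{v3}
\end{gather}
If moreover $\zeta=K$, then
\begin{equation}\label{v4}
Df[k]=a_1f+V^{-1}\bar g\,\cR_K(kg^2+\bar kf^2)\quad\mbox{with}\quad|a_1|\le CK^{-1/2}\|k\| .
\end{equation}
\end{lmm}
\begin{proof}
The Galilean reduction leaves $m$ and $\|\Psi\|$ unchanged, so we take $\zeta=K$. The vector $\psi^\perp=(\bar g,-\bar f)$ is orthogonal to $\psi$ and solves $\psi^\perp_x=(Q-K(1-P))\psi^\perp$. For small real $s$, write the Jost solution of $q+sk$ as $e^a(\psi+r\psi^\perp)$, and set
$$w=2fg/V,\qquad i\theta=(kg\bar f-\bar kf\bar g)/V,\qquad\beta=(kg^2+\bar kf^2)/V .$$
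Projecting \eqref{jost} on $\psi$ and $\psi^\perp$ gives
$$a_x=is\theta-(K\bar w+s\bar\beta)r,\qquad r_x=-Kcr+s\beta-2is\theta r+(K\bar w+s\bar\beta)r^2,$$
with $a=r=0$ at $-\infty$. The function $c$ becomes
$$\big(c(1-|r|^2)-2\re(\bar wr)\big)/(1+|r|^2).$$
We expand $a=sa_1+s^2a_2+\dots$ and $r=sr_1+s^2r_2+\dots$. Since $Kc=K+V_x/V$,
\begin{equation}\label{r12}
r_1=V^{-1}\cR_K(kg^2+\bar kf^2),\qquad r_2=V^{-1}\cR_K\big(V(K\bar wr_1^2-2i\theta r_1)\big),
\end{equation}
$$a_1=\int_{-\infty}^x(i\theta-K\bar wr_1),\qquad a_2=-\int_{-\infty}^x(K\bar wr_2+\bar\beta r_1).$$
We have $D\psi[k]=a_1\psi+r_1\psi^\perp$ and $D\Lambda_x[k]=2K\re(\bar wr_1)$. As $|w|\le4|f|$, $|\theta|\le4|f||k|$ and $|r_1|\le2\cR_K|k|$, this gives \eqref{v1} and \eqref{v4}.

In the following sums $k$ runs over the $\phi_j$. We have
\begin{equation}\label{LL}
\cL\Lambda_x=2K\sum\big(c|r_1|^2+\re(\bar wr_2)\big)
\end{equation}
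and $\cL\psi=\sum\big((a_2+a_1^2/2)\psi+(r_2+a_1r_1)\psi^\perp\big)$. By \eqref{cov},
\begin{multline}\label{thr}
\sum i\theta r_1=\frac2{V(x)^2}\int_{y<x}e^{-K(x-y)}\Big(\cC_\Psi(x,y)(g\bar f)(x)f(y)^2\\
-\overline{\cC_\Psi(x,y)}(f\bar g)(x)g(y)^2\Big)dy .
\end{multline}
This is $O(m(x))$, and so is $\sum\bar\beta r_1$ for the same reason. Similarly,
\begin{multline}\label{r1sq}
\sum|r_1|^2=\frac2{V(x)^2}\iint_{y,z<x}e^{-K(2x-y-z)}\Big(\cC_\Psi(y,z)g(y)^2\bar g(z)^2\\
+\overline{\cC_\Psi(y,z)}f(y)^2\bar f(z)^2\Big)dy\,dz,
\end{multline}
which is at most $C\cR_Km$. Hence $|\sum r_2|\le C(\cR_Km+K\cR_K\cR_Km)\le C\cR_{K/2}m$ and $|\sum a_2|\le C\eta$. Also $\sum(|a_1|^2+|r_1|^2)\le C\|\Psi\|^2$, since $a_1(x)$ and $r_1(x)$ are bounded linear functions of $k$. This proves \eqref{v2}.

Finally, $|w|+|1-c|\le C\nu_\zeta$, so \eqref{LL} differs from $2K\sum|r_1|^2$ by $O(\eta\nu_\zeta)$ in $L^1$. In \eqref{r1sq}, both $g(y)^2\bar g(z)^2V(x)^{-2}-1$ and $f(y)^2\bar f(z)^2$ are $O\big(\nu_\zeta(1+K(2x-y-z))\big)$. Integrating first in $x$, we find that $2K\sum|r_1|^2-\p_xb_\zeta$ is also $O(\eta\nu_\zeta)$ in $L^1$. This is \eqref{v3}.
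\end{proof}

\subsection{Recovering the potential}\label{s23}
The conservation laws only control $|f|$. The following lemma converts this into information on $\psi$ and $q$. Set
$$A_\zeta(q)^2=\sup_{|J|=1}\ \sum_{\kappa\in2^\N K}\kappa^{2\alpha}\|f_{\kappa-i\xi}\|^2_{L^2(J)} .$$

\begin{lmm}\label{rec}
Let $K\ge1$ and $A\ge A_\zeta(q)$, and suppose that $V_{\kappa-i\xi}\ge1/2$ for all $\kappa\ge K$. Then

\noindent i/ $\nu_\zeta\le CAK^{-1/16}$.

\noindent If moreover $\xi=0$, then

\noindent ii/ $\|\psi_\kappa\|_{H^\alpha_{ul}}\le C(A,K,\kappa)$ for every $\kappa\ge K$;

\noindent iii/ for $\kappa\in2^\N K$ and $-\alpha<s<-1/2$, we have $q=q^\flat+q^\sharp$ with $|q^\flat|\le C\kappa|f_\kappa|$ and $\|q^\sharp\|_{H^s}\le C(A,K,s)\kappa^{s+1/2}$.
\end{lmm}
\begin{proof}
By the Galilean reduction we take $\xi=0$. Let $U$ be the unitary matrix solving $U_x=QU$, $U(0)=1$, and let $\Pi=U^*PU$. Then $\Pi_x=U^*[P,Q]U$ and $Q=(2P-1)[P,Q]$, so that
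\begin{equation}\label{frame}
U_x=(2P-1)U\Pi_x,\qquad Q=(2P-1)U\Pi_xU^* .
\end{equation}
The vector $\varphi_\kappa=U^*\psi_\kappa$ satisfies $|\p_x\varphi_\kappa|=\kappa|f_\kappa|$. Therefore $\Pi_\kappa=1-\varphi_\kappa\varphi_\kappa^*/V_\kappa$ satisfies
\begin{equation}\label{proj}
|\Pi-\Pi_\kappa|\le C|f_\kappa|,\qquad|\p_x\Pi_\kappa|\le C\kappa|f_\kappa| .
\end{equation}
For an interval $J$ with $|J|\le1/K$, consider the scale invariant seminorm
$$|F|_J^2=|J|^{2\alpha-1}\iint_{J\times J}\frac{|F(x)-F(y)|^2}{|x-y|^{1+2\alpha}}\,dx\,dy .$$
It controls the oscillation of $F$ on $J$. Using \eqref{proj} on the region $1/(2\kappa)<|x-y|\le1/\kappa$, we get $|\Pi|_J\le CA|J|^{1/16}$. After rescaling $J$ to a unit interval, $|F|_J$ is equivalent to the $H^{\alpha-1}$ norm of $F_x$. The product estimate and \eqref{frame} then give
$$|U|_J\le C|\Pi|_J(1+|U|_J).$$
The left side is finite because $q\in L^2$. Hence $|U|_J\le CA|J|^{1/16}$ as soon as $A|J|^{1/16}$ is below an absolute constant. Covering the line with such intervals gives $\|U\|_{H^\alpha_{ul}}\le C(A,K)$. Since $\psi_\kappa=U\varphi_\kappa$ and $\varphi_\kappa$ is bounded and Lipschitz, ii/ follows.

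Let $|J|=1/K$. The oscillation of $U$ on $J$ is at most $CAK^{-1/16}$: this was just shown when $AK^{-1/16}$ is small, and otherwise it is trivial. Both the oscillation of $\varphi_K$ on $J$ and $\inf_J|f_K|$ are at most $K^{1/2}\|f_K\|_{L^2(J)}\le AK^{-1/16}$. This gives i/.

Finally, \eqref{proj}, $\|f_\mu\|\le\mu^{-1/2}$ and interpolation give $\|\Pi_{2\mu}-\Pi_\mu\|_{H^{1+s}}\le C\mu^{s+1/2}$. Summing over $\mu\in2^\N\kappa$, we get $\|\p_x(\Pi-\Pi_\kappa)\|_{H^s}\le C\kappa^{s+1/2}$. Inserting $\Pi=\Pi_\kappa+(\Pi-\Pi_\kappa)$ in the second formula of \eqref{frame} gives iii/.
\end{proof}

\subsection{The stochastic convolution}\label{s24}
To second order in $q$, $-\log g$ equals $\int_{-\infty}^x\bar q\,\cR_\zeta q$. We will compare it with the deterministic functions, holomorphic in $\zeta$,
$$\Gamma_\zeta(t,x)=\E\int_{-\infty}^x\bar Z(t)\,\cR_\zeta Z(t),\qquad G_\zeta(t)=\int\rho\,\Gamma_\zeta(t)\,dx .$$
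They tend to zero as $K\to\infty$. We set
$$\delta(K,\xi)=K^{-1/2}+\min(1,K^2/|\xi|).$$
The second term comes from the following elementary bound: if $\varphi\ge0$ and $J$ is an interval of length at most $CK^2$, then
\begin{equation}\label{tube}
\int_0^T\!\!\int_{J+2\xi s}\varphi\,dx\,ds\le C\,\delta(K,\xi)\,\|\varphi\|_{L^1}.
\end{equation}

\begin{lmm}\label{lin}
Let $K\ge1$ and $L=K^2$. With constants depending only on $T$ and $\rho$, we have $|\re G_\zeta|\le C\eta$ and
\begin{equation}\label{G1}
2\re G_\zeta(t)=\int_0^t(\rho_L*b_\zeta)(-2\xi(t-s))\,ds+O(\eta\,\delta(K,\xi)).
\end{equation}
For real $\kappa\ge1$, $G_\kappa=2i\Sigma+\gamma_\kappa$ with $\gamma_\kappa(0)=0$ and $|\p_t\gamma_\kappa|\le C\kappa\eta$.
\end{lmm}
\begin{proof}
Let $B(x)=\sum_j\int_{-\infty}^x\bar\phi_j\cR_\zeta\phi_j$, so that $|B_x|\le2m$. It\^o's formula and $\p_x\cR_\zeta=1-\zeta\cR_\zeta$ give
\begin{equation}\label{pde}
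\Gamma_t=i\big(2\,\E|Z|^2-2\zeta\Gamma_x-\Gamma_{xx}\big)+B,\qquad\Gamma(t,+\infty)=tB(+\infty).
\end{equation}
If $z=e^{is\p_x^2}\phi$ and $\omega\in\R$, then
$$\int e^{i\omega x}\bar z(x)z(x-r)\,dx=e^{is\omega^2}\int e^{i\omega x}\bar\phi(x)\phi(x-r+2s\omega)\,dx .$$
We multiply by $e^{-\zeta r}$, integrate over $r>0$ and $s\in[0,t]$, and sum over $\phi=\phi_j$. By \eqref{cov}, the Fourier transform of $\Gamma_x(t)$ is bounded by $2T\eta$. Thus
\begin{equation}\label{four}
\Big|\int\varphi\,\Gamma_x\Big|\le C\eta\,\|\hat\varphi\|_{L^1}.
\end{equation}
Testing \eqref{pde} against $\rho$ gives the statement on $\gamma_\kappa$.

Next, $2\re\Gamma=\Lambda^0+\E|\cR_\zeta Z|^2$, where $\Lambda^0=2K\int_{-\infty}^x\E|\cR_\zeta Z|^2$ is nondecreasing and at most $4T\eta$. So $2\re\Gamma-\Lambda^0$ is $O(\eta/K)$ in $L^1$, and $|\re G_\zeta|\le C\eta$. In the same way $2\re B-b_\zeta$ is $O(\eta/K)$ in $L^1$. The real part of \eqref{pde} reads
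$$(\p_t+2\xi\p_x)\re\Gamma=\re B+\im(2K\Gamma_x+\Gamma_{xx}).$$
We convolve with $\rho_L$ and use \eqref{four}, where $\|\hat\rho_L\|_{L^1}\le C/L$. For every $X$,
$$(\rho_L*\Lambda^0)(t,X)=\int_0^t(\rho_L*2\re B)(X-2\xi(t-s))\,ds+O(\eta/K).$$
Subtracting the values at $X=\pm2L$ and using \eqref{tube}, we see that the oscillation of $\Lambda^0$ on $[-L,L]$ is $O(\eta\,\delta(K,\xi))$. The value at $X=0$ then gives \eqref{G1}.
\end{proof}

\section{A priori estimates}\label{s3}
Let $R>0$. A datum is \emph{admissible} if
$$\|q_0\|\le R,\qquad k\in\cB_R,\qquad\|\Psi\|\le1,\qquad\eta\le\eta_0,$$
where $\eta_0=\eta_0(T)\le1$ is fixed in Lemma \ref{glob}. In this section the datum is smooth and admissible, and $\psi_\zeta(t)$ is the Jost solution of $q(t)$. For an integer $K_0\ge30$, let
$$\cD=\{K-i\xi:\ K\ge K_0,\ |\xi|\le K^{13}\},$$
$$\tau=T\wedge\inf\{t:\ \Lambda_\zeta(t,+\infty)\ge1/2\ \mbox{for some }\zeta\in\cD\cap(\Z+i\Z)\}.$$
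By \eqref{basic}, only finitely many $\zeta$ matter along each path. Unless otherwise stated, constants may depend on $T$, $R$, $K_0$ and $\rho$, but not on the datum.

\subsection{The global conservation law}
\begin{lmm}\label{glob}
There exist $\eta_0(T)>0$ and $K_*(T,R)$ such that the following holds for $K_0\ge K_*$. For $t\le\tau$ and $\zeta\in\cD$, we have $V_\zeta\ge1/2$ and
\begin{equation}\label{mass}
K\|f_\zeta(t)\|^2\le\Lambda_\zeta(t,+\infty)\le C(1+T)R^2/K+CT\eta+2\sup_{[0,T]}|M^\zeta|,
\end{equation}
where $M^\zeta$ is a martingale with $\langle M^\zeta\rangle_T\le CT\|\Psi\|^2/K$. Moreover
\begin{equation}\label{tau}
\mathbb P(\tau<T)\le C\sum_{n\ge K_0}n^{13}\exp\Big(-\frac n{CT\|\Psi\|^2}\Big).
\end{equation}
The constants $C$ are absolute.
\end{lmm}
\begin{proof}
For large $K_0$, \eqref{basic} gives $\Lambda_\zeta(0,+\infty)\le4R^2/K<1/2$. Every point of $\cD$ is within distance $\sqrt2$ of a lattice point of $\cD$. Since $V(+\infty)=|g(+\infty)|^2$ and $|\p_\zeta g|\le1/K_0$, we get $V_\zeta\ge e^{-1/2}-2\sqrt2/K_0\ge1/2$ for $t\le\tau$.

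We apply \eqref{ito} to $\Lambda_\zeta(+\infty)$ up to time $\tau$, and use \eqref{flux} and Lemma \ref{var}. Let $Y$ be the supremum of this process. By \eqref{basic}, $K\|f\|^2\le Y$, so the control contributes at most
$$C(Y/K)^{1/2}R\sqrt T\le Y/2+CTR^2/K .$$
This proves \eqref{mass}. We choose $K_*$ and $\eta_0$ so that the first two terms on its right side add up to at most $1/4$. Then $\tau<T$ forces $\sup|M^\zeta|\ge1/8$ at some lattice point, and \eqref{tau} follows from the exponential martingale inequality.
\end{proof}
From now on $K_0\ge K_*$.

\subsection{Transport of the high frequencies}
The flux \eqref{flux} involves $f_x$, for which we have no bound. The next lemma removes it by combining two spectral parameters.

\begin{lmm}\label{trans}
Let $\zeta=K-i\xi\in\cD$ and $L=K^2$. There are continuous martingales $M_X$, $X\in\R$, starting from zero, such that for $t\le\tau$
\begin{equation}\label{tr}
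(\rho_L*\Lambda_\zeta)(t,X+2\xi t)=\int_0^t(\rho_L*\cL\Lambda_\zeta)(s,X+2\xi s)\,ds+M_X(t)+O(K^{-1/2}),
\end{equation}
and
\begin{equation}\label{qv}
\langle M_X\rangle_T\le C/K,\qquad\sum_{n\in\Z}\langle M_{(n+1)L}-M_{nL}\rangle_T\le C/K .
\end{equation}
Consequently, $O_\zeta=\sup_{t\le\tau}\sup_{|x-y|\le2L}|\Lambda_\zeta(t,x)-\Lambda_\zeta(t,y)|$ satisfies
\begin{equation}\label{osc}
\E\,O_\zeta\le C\,\delta(K,\xi).
\end{equation}
\end{lmm}
\begin{proof}
In this proof a star refers to the parameter $\zeta^*=L-i\xi\in\cD$. Set
$$y=x-2\xi t-\Lambda/K,\qquad y^*=x-2\xi t-\Lambda^*/L,$$
so that $y_x=c$ and $y^*_x=c^*$. We apply It\^o's formula to
$$H_X(t,q)=K\int(y^*-y)\,\rho_L(y^*-X)\,y^*_x\,dx=\int\Big(\Lambda-\frac{\Lambda^*}K\Big)\rho_L(y^*-X)\,c^*\,dx .$$
Since $0\le\Lambda,\Lambda^*\le1$ and $\int|1-c^*|\le1/L$,
\begin{equation}\label{weight}
\big\|\rho_L(y^*-X)c^*-\rho_L(x-2\xi t-X)\big\|_{L^1_x}\le CL^{-2}.
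\end{equation}
Hence $H_X$ equals the left side of \eqref{tr} up to $O(1/K)$. At $t=0$ it is $O(1/K)$. For any variation $(\mathrm dy,\mathrm dy^*)$, an integration by parts gives
\begin{equation}\label{dH}
\mathrm dH_X=K\int\rho_L(y^*-X)\,(c\,\mathrm dy^*-c^*\mathrm dy)\,dx .
\end{equation}

\textbf{Step 1:} The deterministic flow. Let $z=2f\bar g/V$. From \eqref{jost} and \eqref{flux}, along the deterministic flow,
$$y_t+2\xi y_x=2\im(q\bar z),\qquad2qc=z_x+(Kc-i\xi)z,$$
and the same holds for the starred quantities with $L$ in place of $K$. With $\Theta=\im(z^*\bar z)$, it follows that
$$c^*y_t-c\,y^*_t=\im(2qc^*\bar z)-\im(2qc\,\overline{z^*})=\Theta_x+(Kc+Lc^*)\Theta .$$
The potential $q$ has disappeared. We have $\|\Theta\|_{L^1}\le C\|f\|\|f^*\|\le C(KL)^{-1/2}$. After one integration by parts, \eqref{dH} gives
$$|\p_tH_X+\dot H_X|\le CK\Big(\frac1{L^2}+\frac{K+L}L\Big)(KL)^{-1/2}\le CK^{-1/2}.$$

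\textbf{Step 2:} The control and the noise. By \eqref{v1}, the derivatives of $\Lambda(x)$, $\Lambda^*(x)$ and $c^*(x)$ with respect to $q$ have norm $O(K^{-1/2})$, uniformly in $x$. By \eqref{dH}, $\|DH_X\|\le CK^{-1/2}$. This bounds the control term and gives the first inequality of \eqref{qv}, where $M_X$ is the martingale part of $H_X$ stopped at $\tau$.

The chain rule gives
\begin{multline*}
\cL H_X=\int\rho_L\,c^*\Big(\cL\Lambda-\frac{\cL\Lambda^*}K\Big)\\
-\frac1L\int\Big(\Lambda-\frac{\Lambda^*}K\Big)\big(\rho_L'\,c^*\cL\Lambda^*+\rho_L\,\cL\Lambda^*_x\big)+O(1/K),
\end{multline*}
where $\rho_L$ and $\rho_L'$ are evaluated at $y^*-X$. The remainder collects the products of two first derivatives, which are bounded using $\|\Psi\|\le1$. By \eqref{v2} and \eqref{weight},
$$\cL H_X=(\rho_L*\cL\Lambda)(X+2\xi t)+O(1/K).$$
This proves \eqref{tr}.

\textbf{Step 3:} Summation over $X$. Let $\varphi$ be the compactly supported primitive of $\rho_L-\rho_L(\cdot-L)$. Integrating by parts,
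$$H_{X+L}-H_X=K\int\varphi(y^*-X)(c^*-c)\,dx .$$
The integrand is supported in $J_X=X+2\xi t+[-2L,3L]$. We have $|\varphi|\le1$, $|\varphi'|\le C/L$ and $|c^*-c|\le C(|f|^2+|f^*|^2)$. Thus \eqref{v1} gives
$$\|D(H_{X+L}-H_X)\|^2\le C\int_{J_X}(|f|^2+|f^*|^2).$$
The intervals $J_{nL}$ have bounded overlap, and the second inequality of \eqref{qv} follows.

\textbf{Step 4:} Proof of \eqref{osc}. Any interval of length $2L$ is contained in $2\xi t+[(n+1)L,(n+4)L]$ for some $n$. As $\Lambda$ is nondecreasing, its increment there is at most the difference of the left sides of \eqref{tr} at $X=(n+5)L$ and $X=nL$. The difference of the time integrals is $O(\delta(K,\xi))$ by \eqref{v2} and \eqref{tube}. By Doob's inequality and \eqref{qv},
$$\E\sup_n\sup_t|M_{(n+5)L}-M_{nL}|^2\le C/K .$$
This proves \eqref{osc}.
\end{proof}

\subsection{Local regularity}
The bound \eqref{osc} is useful when $|\xi|\gg K^2$. The maximum principle carries it to the other spectral parameters.

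\begin{lmm}\label{harm}
Let $F$ be continuous on $\cD$, with $0\le F\le B$ and $\Delta F\ge-B(\re\zeta)^{-3}$ in the sense of distributions. If $K\ge K_0$, $|\xi_0|\le K^{12}$ and $|\zeta-(K^3-i\xi_0)|\le K^3/2$, then
$$F(\zeta)\le\frac{CB}K+C\int_{|\xi-\xi_0|\le K^4}F(K-i\xi)\,\frac{K^3\,d\xi}{K^6+(\xi-\xi_0)^2}.$$
When $F(K-i\xi)$ is replaced by $\delta(K,\xi)$, the integral is at most $CK^{-1/2}$.
\end{lmm}
\begin{proof}
The function $F+B/\re\zeta$ is subharmonic on the right half of the disc of center $K-i\xi_0$ and radius $K^4$, which lies in $\cD$. Seen from $\zeta$, the circular arc has harmonic measure $O(1/K)$. On the diameter, the harmonic measure is dominated by the Poisson kernel of the half plane. For the last statement, split the integral at $|\xi|=K^{5/2}$.
\end{proof}

\begin{prpstn}\label{reg}
If $K\ge K_0$ and $|\xi|\le K^4$, then $\E\sup_{t\le\tau}A_{K-i\xi}(q(t))^2\le C$.
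\end{prpstn}
\begin{proof}
Let $\varphi$ be a smooth function with values in $[0,1]$, supported in $[-1,2]$ and equal to one on $[0,1]$. For $t\le\tau$ and $X\in\R$, set
$$F(\zeta)=\int\varphi(x-X)\,\p_x\Lambda_\zeta\,dx=-\int\varphi'(x-X)\,\Lambda_\zeta\,dx .$$
On $\cD$ we have $0\le F(\zeta)\le O_\zeta\le1$, and $|\Delta F|\le C(\re\zeta)^{-3}$ by \eqref{wr}. Let $\kappa\ge K_0^3$ and $|\xi|\le\kappa^4$. We apply Lemma \ref{harm} with $\kappa^{1/3}$ in place of $K$, and then \eqref{osc}. By \eqref{basic},
$$\E\sup_{t\le\tau}\sup_{|J|=1}\kappa\,\|f_{\kappa-i\xi}\|^2_{L^2(J)}\le C\kappa^{-1/6}.$$
This also holds, trivially, for $K_0\le\kappa\le K_0^3$. Since $2\alpha<7/6$, we can sum over $\kappa\in2^\N K$.
\end{proof}

\subsection{The phase}
The regularity just obtained allows us to replace the It\^o term in \eqref{tr} by its value at $q=0$. This identifies the phase of $g$.

\begin{prpstn}\label{phase}
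For every bounded interval $J$ and every real $\kappa\ge K_0$,
$$\E\sup_{t\le\tau}\big\|e^{G_\kappa}g_\kappa-1\big\|_{L^1(J)}\le C_J\,\kappa^{-1/48}.$$
\end{prpstn}
\begin{proof}
Set $h_\zeta=\Lambda_\zeta-2\re G_\zeta$. Let $\zeta=K-i\xi$ with $|\xi|\le K^4$, and let $K$ be so large that $J\subset[-L,L]$, $L=K^2$. We use \eqref{tr} with the integer $X$ closest to $-2\xi t$. The functions $\rho_L*\Lambda_\zeta$ and $\rho_L*\cL\Lambda_\zeta$ are Lipschitz with constant $C/L$. Comparing with \eqref{G1} by means of \eqref{v3}, we obtain
$$\sup_{t\le\tau}\sup_J|h_\zeta|\le O_\zeta+C\sup_{t\le\tau}\nu_\zeta+C\delta(K,\xi)+\max_X\sup_t|M_X| .$$
The maximum is over the integers $|X|\le2TK^4+1$. By \eqref{qv} and the exponential martingale inequality, its expectation is at most $C(K^{-1}\log K)^{1/2}$. Lemma \ref{rec} i/, Proposition \ref{reg} and \eqref{osc} then give
$$\E\sup_{t\le\tau}\sup_J|h_\zeta|\le C\big(K^{-1/16}+\delta(K,\xi)\big).$$
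The function $F(\zeta)=\int_J|h_\zeta|\,dx$ is bounded on $\cD$. Since $\re G_\zeta$ is harmonic, Kato's inequality and \eqref{wr} give $\Delta F\ge-C(\re\zeta)^{-3}$. Let $\kappa$ be large and let $D_\kappa$ be the disc $|\zeta-\kappa|\le\kappa/2$. Lemma \ref{harm} with $K=\kappa^{1/3}$ and $\xi_0=0$ yields
$$\E\sup_{t\le\tau}\sup_{\zeta\in D_\kappa}\int_J|h_\zeta|\,dx\le C_J\,\kappa^{-1/48}.$$
For each $x$, the interior gradient estimate for the Laplacian gives, at $\zeta=\kappa$,
$$|\p_\zeta h|\le C\kappa^{-3}\int_{D_\kappa}|h_\zeta|+C\kappa\sup_{D_\kappa}|\cW_\zeta|^2 .$$
By the mean value inequality and \eqref{wr}, the integral in $x$ of the last term is $O(\kappa^{-2})$. The last identity of \eqref{wr} gives
$$\p_\kappa\big(e^{G_\kappa}g_\kappa\big)=-e^{G_\kappa}\big(g\,\p_\zeta h+\bar f\,\cW/V\big).$$
As $\re G_\kappa$ is bounded, we obtain
$$\E\sup_{t\le\tau}\|\p_\kappa(e^{G_\kappa}g_\kappa)\|_{L^1(J)}\le C_J\kappa^{-1-1/48}.$$
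We integrate from $\kappa$ to $+\infty$, where $e^{G_\kappa}g_\kappa\to1$. For bounded $\kappa$ the statement is trivial.
\end{proof}

\section{Continuity with respect to the perturbation}\label{s4}
Set $\tilde f=e^{-2i\Sigma}f$, $\tilde g=e^{2i\Sigma}g$ and $\tilde\psi=(\tilde f,\tilde g)$. This pair solves the differential equations of \eqref{jost} with potential $\tilde q$. For a real parameter $\kappa$, it follows that
\begin{equation}\label{inv}
\tilde q=V^{-1}\Big((\tilde f_x+\kappa\tilde f)\,\overline{\tilde g}-\tilde f\,\overline{\tilde g_x}\Big).
\end{equation}
With $d_X(x)=\min(1,e^{|x|-X})$, a family of data is called \emph{localized} if, uniformly over the family,
\begin{equation}\label{loc}
\lim_{X\to\infty}\E\int d_X\Big(|q_0|^2+m+\int_0^T|k|\,dt\Big)dx=0 .
\end{equation}
This property is preserved by convolution with $\rho_{1/n}$, $n\ge1$. We fix $\alpha'\in(1/2,\alpha)$.

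\begin{prpstn}\label{tight}
For fixed $R$, the laws of $\tilde q$ for all admissible data form a tight set in $\cX_{loc}$. For a localized family of admissible data they are tight in $\cX^s$ for every $s<-1/2$.
\end{prpstn}
\begin{proof}
By section \ref{s21} it is enough to consider smooth data. The bound \eqref{tau} tends to zero uniformly as $K_0\to\infty$, so we may fix $K_0$ and stop all processes at $\tau$. By Proposition \ref{reg}, $A=\sup_{t\le\tau}A_{K_0}(q(t))$ is bounded in probability. By Lemma \ref{rec} ii/, so is $\sup_t\|\psi_\kappa\|_{H^\alpha_{ul}}$ for each real $\kappa\ge K_0$.

\textbf{Step 1:} The local topology. For real $\kappa,\mu\ge K_0$, the terms $2|q|^2$ of \eqref{lax} cancel in the product $F=f_\kappa g_\mu$:
\begin{equation}\label{prod}
\dot F=iF_{xx}-2i(\p_x+\mu)(f_\kappa\,\p_xg_\mu).
\end{equation}
The same identity holds with $\bar g_\kappa$ in place of $f_\kappa$, up to the additional term $2i\kappa g_\mu\p_x\bar g_\kappa$.

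Let $p$ be $f_\kappa$ or $\bar g_\kappa$, let $J$ be a bounded interval, and apply \eqref{ito} to $F=pg_\mu$. By the product estimate, $\dot F$ is bounded in probability in $L^\infty(0,T;H^{-2}(J))$. By Lemma \ref{var}, $\cL F$ and $\|DF(x)\|$ are bounded. So the control term is bounded in $L^2((0,T)\times J)$, and the martingale term, with values in $L^2(J)$, has a Lipschitz quadratic variation. Therefore $pg_\mu$ is bounded in probability in
$$C^{1/4}([0,T];H^{-2}(J))\cap L^\infty(0,T;H^\alpha(J)).$$
It is thus tight in $C([0,T];L^1(J))$. By Lemma \ref{lin}, so is
$$e^{\gamma_\mu}p\,g_\mu=(e^{-2i\Sigma}p)\,(e^{G_\mu}g_\mu).$$
By Proposition \ref{phase}, this process converges in probability to $e^{-2i\Sigma}p$ as $\mu\to\infty$, uniformly with respect to the datum. Hence $\tilde\psi_\kappa$ is tight in $C([0,T];L^1(J))$. By interpolation,
\begin{equation}\label{tpsi}
\tilde\psi_\kappa\ \mbox{is tight in}\ C([0,T];H^{\alpha'}_{loc}).
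\end{equation}
Since $V\ge1/2$, \eqref{inv} shows that $\tilde q$ is tight in $C([0,T];H^{\alpha'-1}_{loc})$, hence in $\cX_{loc}$.

\textbf{Step 2:} The tails. We may assume $s>-\alpha$. Let $\varphi_X=\varphi(\cdot/X)$, where $\varphi$ is smooth with values in $[0,1]$, vanishes on $[-1,1]$ and equals one outside $[-2,2]$. For $\kappa\in2^\N K_0$, we apply \eqref{ito} to $E_X=\int\varphi_X\,\p_x\Lambda_\kappa$. Since $|f|\le\cR_\kappa|q|$, \eqref{basic} and Lemma \ref{var} give
$$E_X(0)\le C\int d_X|q_0|^2,\qquad|DE_X[k]|\le C\int d_X|k|,\qquad|\cL E_X|\le C\int d_X\,m .$$
By the second bound and \eqref{cov}, the quadratic variation is at most $C\int d_X\,m$. By \eqref{flux}, a partition of unity and the fact that $1/V$ is Lipschitz,
$$|\dot E_X|\le\frac{C_\kappa}X\sum_{|n|\le2X+1}\|f_\kappa\|^2_{H^{1/2}(n-2,n+2)}\le C(A,\kappa)X^{-1/9}.$$
Here we used $\|f\|^2_{H^{1/2}}\le C\|f\|_{L^2}^{2/9}\|f\|_{H^\alpha}^{16/9}$ and H\"older's inequality in $n$. Under \eqref{loc}, $\sup_tE_X$ thus tends to zero in probability as $X\to\infty$, uniformly over the family. By Lemma \ref{rec} iii/,
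$$\|\varphi_{2X}\tilde q\|_{H^s}\le C\kappa E_X^{1/2}+C(A,s)\kappa^{s+1/2}.$$
Taking $\kappa$ large and then $X$ large makes $\varphi_{2X}\tilde q$ uniformly small in probability in $\cX^s$. Since $(1-\varphi_{2X})\tilde q$ is tight in $\cX^s$ by step 1, the proof is complete.
\end{proof}

\begin{prpstn}\label{conv}
Let $(q_{0,n},k_n,\Psi_n)$ be admissible data for the same $R$. Suppose that $q_{0,n}\to q_0$ weakly in $L^2$, that $k_n\to k$ in law in $\cB_R$, and that $\|\Psi_n\|+[\Psi_n]\to0$. Then $\tilde q_n$ converges in law in $\cX_{loc}$ to the mild solution of
\begin{equation}\label{skel}
q_t=i(q_{xx}+2|q|^2q)+k,\qquad q(0)=q_0 .
\end{equation}
If the data are localized, the convergence also holds in $\cX^s$ for $s<-1/2$.
\end{prpstn}
\begin{proof}
By Proposition \ref{tight}, only the limit has to be identified. After convolution at sufficiently small scales the data are smooth. We fix $K_0$. By \eqref{tau}, $\mathbb P(\tau_n<T)\to0$. The parameters $\kappa$ and $\mu$ run over $2^\N K_0$.

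We pass to a subsequence and use Skorokhod's representation theorem with \eqref{tpsi}. We may then assume that, almost surely, $\tau_n=T$ for large $n$, the variables $A_n$ are bounded, $k_n\to k$ in $\cB_R$, $\tilde q_n\to q$ in $\cX_{loc}$, and each $\tilde\psi_{\kappa,n}$ converges in $C([0,T];H^{\alpha'}_{loc})$. We may also assume that the countably many martingales used below tend to zero, since their quadratic variations are $O(\|\Psi_n\|^2)$. In this proof the limit of $\tilde\psi_{\kappa,n}$ is denoted by $(f_\kappa,g_\kappa)$.

\textbf{Step 1:} The limit has finite mass. By \eqref{mass}, $\limsup_n\sup_t\kappa\|f_{\kappa,n}\|\le C$. For a test function $\varphi$ and a fixed $s\in(-\alpha,-1/2)$, Lemma \ref{rec} iii/ gives
$$|\langle q(t),\varphi\rangle|\le C\|\varphi\|+C(\sup_nA_n)\,\kappa^{s+1/2}\|\varphi\|_{H^{-s}}.$$
Letting $\kappa\to\infty$, we get $\sup_t\|q(t)\|\le C$.

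The differential equations of \eqref{jost} pass to the limit. Since $f_\kappa(t)\in L^2$ and $|g_\kappa|\le1$, we have $f_\kappa=\cR_\kappa(qg_\kappa)\in L^\infty(0,T;H^1)$. By Lemma \ref{lin}, $\gamma_{\kappa,n}\to0$ for each $\kappa$. Proposition \ref{phase} and Fatou's lemma then show that almost surely $g_\kappa\to1$ in $C([0,T];L^1_{loc})$ as $\kappa\to\infty$. By dominated convergence,
\begin{equation}\label{approx}
\kappa f_\kappa(t)\to q(t)\ \mbox{in }L^2\mbox{ for every }t,\qquad\|\kappa f_\kappa(t)\|\le C .
\end{equation}

\textbf{Step 2:} A linear equation for $f_\kappa$. We let $n\to\infty$ in It\^o's formula for $f_{\kappa,n}g_{\mu,n}=\tilde f_{\kappa,n}\tilde g_{\mu,n}$. The right side of \eqref{prod} converges by the product estimate. The It\^o term tends to zero by Lemma \ref{var}. By \eqref{v4} and \eqref{v1}, the control term is, omitting the index $n$,
$$\Big(a_1\tilde f_\kappa+V_\kappa^{-1}\overline{\tilde g_\kappa}\,\cR_\kappa\big(k\tilde g_\kappa^2+\bar k\tilde f_\kappa^2\big)\Big)\tilde g_\mu+O\big(\mu^{-1/2}\|k(t)\|\big).$$
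Along a further subsequence, which may depend on the sample point, $a_1$ and the remainder converge weakly in $L^2_{loc}$. We obtain, in the sense of distributions,
$$\p_t(f_\kappa g_\mu)=i(f_\kappa g_\mu)_{xx}+2i(\p_x+\mu)(\bar qf_\mu f_\kappa)+\kappa^{-1}k^\kappa g_\mu+O(\mu^{-1/2}),$$
$$k^\kappa=a^\kappa\,\kappa f_\kappa+V_\kappa^{-1}\bar g_\kappa\,\kappa\cR_\kappa(kg_\kappa^2+\bar kf_\kappa^2),\qquad a^\kappa=O(\kappa^{-1/2}),$$
where both $O(\cdot)$ are in $L^2(0,T;L^\infty)$. Now let $\mu\to\infty$. By \eqref{approx}, $\mu\bar qf_\mu f_\kappa\to|q|^2f_\kappa$ in $L^1((0,T)\times\R)$. Hence $q^\kappa=\kappa f_\kappa$ solves
\begin{equation}\label{lineq}
q^\kappa_t=i(q^\kappa_{xx}+2|q|^2q^\kappa)+k^\kappa .
\end{equation}
Moreover $k^\kappa\to k$ in $L^2(0,T;L^2)$ as $\kappa\to\infty$, by step 1 and dominated convergence.

\textbf{Step 3:} Conclusion. Since $q^\kappa\in L^\infty(0,T;H^1)$ and $|q|^2\in L^\infty(0,T;L^1)$, Duhamel's formula holds for \eqref{lineq}. On a time interval $J$, the Strichartz estimates for the admissible pair $(4,\infty)$ give
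$$\|q^\kappa\|_{L^4(J;L^\infty)}\le C+C\big\||q|^2q^\kappa\big\|_{L^{4/3}(J;L^1)}\le C+C|J|^{1/2}\|q^\kappa\|_{L^4(J;L^\infty)}.$$
Thus $q^\kappa$ is bounded in $L^4(0,T;L^\infty)$, and $q$ belongs to that space. By \eqref{approx}, $|q|^2q^\kappa\to|q|^2q$ in $L^1(0,T;L^2)$. Passing to the limit in Duhamel's formula, we find that $q$ is a mild solution of \eqref{skel} in $C([0,T];L^2)\cap L^8(0,T;L^4)$. Such a solution is unique.
\end{proof}

\section{Sample path large deviations}\label{s5}
\begin{thrm}\label{main}
Let $u_0\in L^2$, let $(\Phi_\epsilon)_{\epsilon>0}$ be noise operators and let $\Phi$ be a bounded operator on $L^2$. Assume that, as $\epsilon\to0$,
$$\|\Phi_\epsilon\|=O(1),\qquad\Phi_\epsilon^*\to\Phi^*\ \mbox{strongly},\qquad\epsilon[\Phi_\epsilon]\to0 .$$
\noindent i/ The laws of the solutions $v_\epsilon$ of \eqref{eqv} satisfy on $\cX_{loc}$ an LDP of speed $\epsilon$ with good rate function
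$$I(u)=\frac12\inf\big\{\|h\|^2_{L^2(0,T;L^2)}:\ \mathbf S(h)=u\big\},$$
where $\mathbf S(h)$ is the mild solution of $iu_t=u_{xx}+|u|^2u+\Phi h$, $u(0)=u_0$. That is, for every Borel set $E$,
$$-\inf_{\mathring E}I\le\liminf_{\epsilon\to0}\epsilon\log\mathbb P(v_\epsilon\in E)\le\limsup_{\epsilon\to0}\epsilon\log\mathbb P(v_\epsilon\in E)\le-\inf_{\overline E}I .$$
The same holds if $v_\epsilon$ starts from $u_{0,\epsilon}$, where $u_{0,\epsilon}\to u_0$ weakly in $L^2$.

\noindent ii/ Let $\chi\in L^2\cap L^\infty$ be real, and let $N_\epsilon\to\infty$ at an arbitrary speed. The assumptions hold for $\Phi_\epsilon=\Phi_{\chi,N_\epsilon}$ and $\Phi h=\chi h$. For the fixed initial datum $u_0$, the LDP then also holds on $\cX^s$ for every $s<-1/2$.
\end{thrm}
\begin{proof}
We use the criterion of \cite{BD}, see also \cite{BDM}. In a Polish space, it gives the LDP with good rate function $I$ under the following two conditions, for every $R$.

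(a) The set $\mathbf S(\cB_R)$ is compact.

(b) If predictable controls $h_\epsilon$ with values in $\cB_R$ converge in law to $h$, then the solution driven by $W_c+\epsilon^{-1/2}\int_0^\cdot h_\epsilon$ converges in law to $\mathbf S(h)$.

The solution in (b) is that of \eqref{eqv} with the additional term $\Phi_\epsilon h_\epsilon\,dt$. Since $\Phi_\epsilon^*\to\Phi^*$ strongly, $\Phi_\epsilon h_\epsilon$ converges in law to $\Phi h$ in a larger ball with its weak topology. For small $\epsilon$ the data \eqref{dict} are admissible, and $\|\Psi\|+[\Psi]\to0$. So (b) follows from Proposition \ref{conv}. The same proposition with $\Psi_n=0$ shows that $\mathbf S$ is continuous on the compact set $\cB_R$, which gives (a). This proves i/.

For ii/, let $\vartheta_N=\rho_{1/N}*\rho_{1/N}$. The kernel of $\Phi_{\chi,N}\Phi_{\chi,N}^*$ is $\chi(x)\chi(y)\vartheta_N(x-y)$. Hence
\begin{equation}\label{ex}
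\|\Phi_{\chi,N}\|\le\|\chi\|_{L^\infty},\qquad[\Phi_{\chi,N}]\le\|\chi\|^2,
\end{equation}
uniformly in $N$, and $\Phi_{\chi,N}^*h\to\chi h$ for every $h$. For $\epsilon\le1$, the data used in (a) and (b) satisfy
$$\int d_X\,m\le\|d_X\chi\|\|\chi\|,\qquad\int d_X|k(t)|\le\|d_X\chi\|\|h(t)\| .$$
They are therefore localized, and Proposition \ref{conv} applies in $\cX^s$.
\end{proof}

\begin{rmrk}
The square of the Hilbert--Schmidt norm of $h\mapsto\chi h$ from $L^2$ into $H^s$ is $(2\pi)^{-1}\|\chi\|^2\int(1+\omega^2)^sd\omega$. For $\chi\ne0$, the white noise $\chi W_c(t)$ thus belongs to $H^s$ if and only if $\chi\in L^2$ and $s<-1/2$. These two assumptions of ii/ are already needed for the linear equation.
\end{rmrk}

\begin{rmrk}\label{window}
Let $\chi_\epsilon$ be the indicator function of $[-l_\epsilon,l_\epsilon]$, with $l_\epsilon\to\infty$ and $\epsilon l_\epsilon\to0$, and let $N_\epsilon\to\infty$ arbitrarily. By \eqref{ex}, i/ applies to $\Phi_{\chi_\epsilon,N_\epsilon}$ with $\Phi$ equal to the identity. The rate function is \eqref{action} on the paths of $C([0,T];L^2)\cap L^8(0,T;L^4)$ that start from $u_0$, and $+\infty$ elsewhere.
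\end{rmrk}

\section{Remark on the condition on the noise}\label{s6}
The assumption $\epsilon[\Phi_\epsilon]\to0$ cannot be dropped, nor replaced by a smallness condition. The obstruction is a noise that emits more high frequency waves in one direction than in the other.

\begin{prpstn}\label{counter}
For every $c_0>0$ there exist $u_0\in C_c^\infty$ and uniformly bounded self-adjoint noise operators $\Phi_\epsilon$, converging strongly to the identity, with $\limsup\epsilon[\Phi_\epsilon]\le c_0$ and the following property. Whatever the continuous real functions $\lambda_\epsilon$ on $[0,T]$, the process $e^{i\lambda_\epsilon}v_\epsilon$ does not converge in probability to $\mathbf S(0)$ in $\cX_{loc}$. In particular it does not satisfy the LDP of Theorem \ref{main}.
\end{prpstn}
\begin{proof}
Let $p\ne0$ be a Schwartz function whose Fourier transform is nonnegative and supported in $[1,2]$. Then $\int_0^\infty p$ is a nonzero imaginary number. With the notations of Remark \ref{window} and $n=\lfloor c_1/\epsilon\rfloor$, consider the kernel
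$$\chi_\epsilon(x)\chi_\epsilon(y)\vartheta_{N_\epsilon}(x-y)+\rho(x)\rho(y)\sum_{n<j\le2n}2^jp(2^j(x-y)).$$
It defines uniformly bounded nonnegative trace class operators that converge strongly to the identity. Let $\Phi_\epsilon$ be their square roots. Then $\limsup\epsilon[\Phi_\epsilon]\le Cc_1$, and we take $c_1>0$ with $Cc_1<\min(c_0,\eta_0)$.

Let $\Psi$ be given by \eqref{dict}. The first term of the kernel contributes $o(1)$ to $[\Psi]$. Hence there is a real $c_2\ne0$ such that
\begin{equation}\label{half}
2\int_{y<x}\cC_\Psi(x,y)\varphi_\epsilon(x,y)\,dy\longrightarrow ic_2\,\rho(x)^2\varphi(x,x)\quad\mbox{in }L^1,
\end{equation}
whenever $\varphi_\epsilon$ is bounded and converges locally uniformly to a continuous $\varphi$.

Take $R=1$, $k=0$ and $\kappa=K_0$. For $q\in L^2$ with Jost solution $(f,g)$ at the parameter $\kappa$, set
$$\Upsilon(q)=V^{-2}\im\big(\overline{fg}\;\cR_\kappa(\rho^2fg)\big).$$
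Let $q_0=a\,(\kappa+\p_x)(e^{ix}\varphi)$, where $\varphi\in C_c^\infty$ equals one on $[-1,1]$ and $a>0$ is small. Then $fg=ae^{ix}\varphi+O(a^3)$. At $x=1$,
$$V^2\,\Upsilon(q_0)=-a^2\int_{-1}^1e^{-\kappa(1-y)}\sin(1-y)\rho(y)^2dy+O(a^4)\ne0 .$$
We take $u_0=\sqrt2\,\bar q_0$, and denote by $q$ the solution of \eqref{skel} with $k=0$.

Suppose that $e^{-i\lambda_\epsilon}\tilde q_\epsilon\to q$ in probability. By \eqref{tau} and \eqref{tpsi}, we may assume that $\tilde\psi_{\kappa,\epsilon}$ converges almost surely in $C([0,T];H^{\alpha'}_{loc})$ along a sequence. At each time, the limit of $\tilde q_\epsilon$ is $q(t)$ times a number of modulus one. The limit of $\tilde\psi_{\kappa,\epsilon}(t)$ is a bounded nonzero solution of the system for this potential. It is a multiple of the Jost solution, since the Wronskian of two solutions is a multiple of $e^{-\kappa x}$.

The quantities $\Lambda_x$, \eqref{flux} and $\Upsilon$ are not affected by these two constant factors. We pass to the limit in \eqref{ito} for $\Lambda_x$. The martingale vanishes, and $q$ satisfies the conservation law \eqref{flux}. Therefore $\cL\Lambda_x\to0$ in the sense of distributions on $(0,T)\times\R$.

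On the other hand, $\sum|r_1|^2\le C\|\Psi\|^2\to0$. By \eqref{thr} and \eqref{half}, $\sum i\theta r_1\to ic_2\rho^2fg/V$, where $(f,g)$ is the limit of $\tilde\psi_{\kappa,\epsilon}$. Then \eqref{r12} and \eqref{LL} give $\cL\Lambda_x\to8\kappa c_2\Upsilon(q(t))$. Hence $\Upsilon(q(t))=0$ for all $t$ by continuity, which is false at $t=0$.
\end{proof}

\section{Applications to white noise}\label{s7}
In this section $\chi\in L^2\cap L^\infty$ is real and nonzero, $u_0\in L^2$ and $s<-1/2$. The rate function $I$ is that of Theorem \ref{main} ii/.

\subsection{Removing the mollification first}
\begin{crllr}
There exists $\epsilon_0(T,\chi)>0$ such that, for $\epsilon\le\epsilon_0$, the laws of the solutions of \eqref{eqv} with noise operators $\Phi_{\chi,N}$, $N\ge1$, are tight in $\cX^s$. If $\mu_\epsilon$ is any of their limit points as $N\to\infty$, then $(\mu_\epsilon)$ satisfies on $\cX^s$ the LDP of speed $\epsilon$ with good rate function $I$.
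\end{crllr}
\begin{proof}
By \eqref{ex}, the data \eqref{dict} with $h=0$ are admissible for all $N$ when $\epsilon$ is small. They are localized, so Proposition \ref{tight} gives tightness. Choose $N_\epsilon\ge1/\epsilon$ such that the corresponding law is within Prokhorov distance $e^{-1/\epsilon^2}$ of $\mu_\epsilon$. By Strassen's coupling theorem the two families are exponentially equivalent. They thus satisfy the same LDP, see \cite[Theorem 4.2.13]{DZ}.
\end{proof}

\subsection{The equation without Wick ordering}
\begin{crllr}
Let $\Phi_\epsilon=\Phi_{\chi,N_\epsilon}$ with $N_\epsilon\to\infty$, and let $u_\epsilon$ solve \eqref{equ}. If $\epsilon\log N_\epsilon\to\lambda\in[0,\infty)$, the laws of $u_\epsilon$ satisfy on $\cX^s$ the LDP of speed $\epsilon$ with good rate function
$$u\mapsto I\big(e^{i\lambda\|\chi\|^2t/\pi}u\big).$$
If $u_0\ne0$, they satisfy the LDP with rate function $I$ if and only if $\epsilon\log N_\epsilon\to0$.
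\end{crllr}
\begin{proof}
Write $N=N_\epsilon$ and $\hat\rho(\omega)=\int e^{i\omega x}\rho$. The explicit kernel of the Schr\"odinger group and \eqref{cov} give $\sigma_\epsilon(t)=\frac\epsilon{2\pi}\int_0^tj_N(r)\frac{dr}r$, where
$$j_N(r)=\iint\chi(y)\chi(z)\,\vartheta_N(y-z)\,\hat\rho\Big(\frac{y-z}{2r}\Big)e^{-i(y^2-z^2)/(4r)}\,dy\,dz .$$
We have $|j_N(r)|\le C\min(1,Nr)$. We rescale $y-z$ by $N$ and use dominated convergence and the continuity of translations in $L^2$. This shows that $j_N(r)\to\|\chi\|^2$ when $Nr\to\infty$ with $r\le T$. Hence, uniformly on $[0,T]$,
\begin{equation}\label{log}
2\int_0^t\sigma_\epsilon=\Big(\frac{\|\chi\|^2t}\pi+o(1)\Big)\epsilon\log N_\epsilon .
\end{equation}
Recall that $u_\epsilon$ has the law of $\exp(-2i\int_0^t\sigma_\epsilon)v_\epsilon$. If $\epsilon\log N_\epsilon\to\lambda$, this process is exponentially equivalent to $e^{-i\lambda\|\chi\|^2t/\pi}v_\epsilon$, because the level sets of $I$ are bounded. The first statement follows from Theorem \ref{main}.

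Conversely, suppose that $u_\epsilon$ satisfies the LDP with rate function $I$. Then both $u_\epsilon$ and $v_\epsilon$ converge in probability to $\mathbf S(0)$. If $u_0\ne0$, conservation of the mass shows that $\mathbf S(0)(t)\ne0$ for all $t$. Thus $\exp(-2i\int_0^t\sigma_\epsilon)\to1$ uniformly on $[0,T]$. By continuity in $t$, $\int_0^T\sigma_\epsilon\to0$, and \eqref{log} gives $\epsilon\log N_\epsilon\to0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BD} A. Budhiraja and P. Dupuis, A variational representation for positive functionals of infinite dimensional Brownian motion, \emph{Probab. Math. Statist.} 20 (2000), 39--61.
\bibitem{BDM} A. Budhiraja, P. Dupuis and V. Maroulas, Large deviations for infinite dimensional stochastic dynamical systems, \emph{Ann. Probab.} 36 (2008), 1390--1420.
\bibitem{CAZ} T. Cazenave, \emph{Semilinear Schr\"odinger Equations}, Courant Lecture Notes 10, AMS, 2003.
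\bibitem{CD} S. Cerrai and A. Debussche, Large deviations for the dynamic $\Phi^{2n}_d$ model, arXiv:1705.00541.
\bibitem{dBD} A. de Bouard and A. Debussche, The stochastic nonlinear Schr\"odinger equation in $H^1$, \emph{Stochastic Anal. Appl.} 21 (2003), 97--126.
\bibitem{DG} A. Debussche and E. Gautier, Small noise asymptotic of the timing jitter in soliton transmission, \emph{Ann. Appl. Probab.} 18 (2008), 178--208.
\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.
\bibitem{Deya} A. Deya, Cubic NLS on the circle with white-noise initial data: a strong solution, arXiv:2612.12903.
\bibitem{FKLT} G. Falkovich, I. Kolokolov, V. Lebedev and S. Turitsyn, Statistics of soliton-bearing systems with additive noise, \emph{Phys. Rev. E} 63 (2001), 025601.
\bibitem{FOW} J. Forlano, T. Oh and Y. Wang, Stochastic nonlinear Schr\"odinger equation with almost space-time white noise, arXiv:1805.08413.
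\bibitem{G1} E. Gautier, Large deviations and support results for nonlinear Schr\"odinger equations with additive noise and applications, \emph{ESAIM Probab. Stat.} 9 (2005), 74--97; arXiv:math/0406362.
\bibitem{G2} E. Gautier, Uniform large deviations for the nonlinear Schr\"odinger equation with multiplicative noise, arXiv:math/0412319.
\bibitem{G3} E. Gautier, Exit from a basin of attraction for stochastic weakly damped nonlinear Schr\"odinger equations, arXiv:math/0602350.
\bibitem{HW} M. Hairer and H. Weber, Large deviations for white-noise driven, nonlinear stochastic PDEs in two and three dimensions, arXiv:1404.5863.
\bibitem{HKV} B. Harrop-Griffiths, R. Killip and M. Vi\c san, Sharp well-posedness for the cubic NLS and mKdV in $H^s(\R)$, \emph{Forum Math. Pi} 12 (2024), e6.
\bibitem{JS} R. L. Jerrard and D. Smets, On the motion of a curve by its binormal curvature, arXiv:1109.5483.
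\bibitem{KMV} R. Killip, J. Murphy and M. Vi\c san, Invariance of white noise for KdV on the line, \emph{Invent. Math.} 222 (2020), 203--282.
\bibitem{KVZ} R. Killip, M. Vi\c san and X. Zhang, Low regularity conservation laws for integrable PDE, \emph{Geom. Funct. Anal.} 28 (2018), 1062--1090.
\bibitem{KT} H. Koch and D. Tataru, Conserved energies for the cubic nonlinear Schr\"odinger equation in one dimension, \emph{Duke Math. J.} 167 (2018), 3207--3313.
\bibitem{OPW} T. Oh, O. Pocovnicu and Y. Wang, On the stochastic nonlinear Schr\"odinger equations with non-smooth additive noise, arXiv:1805.08412.
\bibitem{RMM} S. Roy, D. Mukherjee and M. T. Mohan, Large deviation principle for a stochastic nonlinear damped Schr\"odinger equation, arXiv:2510.06110.
\bibitem{ZS} V. E. Zakharov and A. B. Shabat, Exact theory of two-dimensional self-focusing and one-dimensional self-modulation of waves in nonlinear media, \emph{Soviet Phys. JETP} 34 (1972), 62--69.
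\bibitem{ZLZ} J. Zhu, W. Liu and J. Zhai, Large deviation principles for stochastic nonlinear Schr\"odinger equations driven by L\'evy noise, arXiv:2305.05234.
\end{thebibliography}

\end{document}
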